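# Thresholds for symmetry breaking, symmetry restoration and self-trapping of a three-dimensional quantum ball in a double well

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine when a three-dimensional (3D) quantum ball, bound by two-body attraction and three-body repulsion, breaks the parity of a one-dimensional (1D) double well. The results are proved for the full 3D Gross-Pitaevskii equation, without a Gaussian ansatz or a two-mode truncation. In every even confining potential the ground state is exactly symmetric once the atom number $N$ is large enough. A sufficiently shallow double well breaks the symmetry for no $N$, contrary to an earlier variational finding, and for weak potentials we obtain the exact threshold. For a high barrier the atoms fill one well up to an explicit number $N_c\propto J^{-2}$, with $J$ the tunneling amplitude, at which the population imbalance jumps from nearly one to nearly zero. Any state with less energy than the lowest symmetric state is self-trapped for all time.

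## 1 Introduction

An attractive Bose-Einstein condensate in a double well can lower its energy by favoring one of the wells. This spontaneous symmetry breaking (SSB) has been observed [1], and for a purely attractive non-linearity it has a rigorous theory [2,3]. Adhikari [4] considered a self-bound 3D quantum ball, stabilized by three-body repulsion, in a potential acting along $z$ only. From a Gaussian variational approximation and simulations he found asymmetric ground states, self-trapping and Josephson oscillation. He concluded that SSB occurs however weak the double well is.

Competing non-linearities can also restore the symmetry. Numerical bifurcation loops are known for coupled-core models in one [5,6] and two [7] dimensions, and for a 1D two-channel waveguide [8]. Liu *et al.* [6] estimated the end of a 1D loop by balancing the energy of a front against the coupling energy. Recently Curran *et al.* [9] established restoration in the two-mode reduction of the 1D cubic-quintic equation. Their theorem for the full equation is limited to small norm and finite time, and at large norm their evidence is numerical. Energy criteria for self-trapping are likewise known in reduced models [10,11]. To our knowledge, restoration has not been proved for a self-bound state of the full equation, and the 3D thresholds have not been found.

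Here we address both questions. We prove that restoration is universal: in any even confining potential, SSB is limited to a bounded range of $N$. We show that a finite barrier is needed, and we locate the boundary of the broken phase exactly in two limits, a weak potential and a high barrier. In the second limit we turn the energy balance of Ref. [6] into a theorem in 3D. We also obtain self-trapping for all time.

The model is presented in Sec. 2.1 and the results in Sec. 2.2. The proofs are in Sec. 3, and Sec. 4 contains a summary and the remaining limitations.

## 2 Result

### 2.1 The GP equation and variational formulation

In the dimensionless units of Ref. [4], the Gross-Pitaevskii (GP) equation is

$$i\partial_t\psi=\Big[-\tfrac12\nabla^2+V(z)-g|\psi|^2+h|\psi|^4\Big]\psi,\qquad \int|\psi|^2=N, \tag{1}$$

$$V(z)=\tfrac12c_1z^2+c_2e^{-\gamma z^2}. \tag{2}$$

Here $g,h,c_1,\gamma>0$ and $c_2\ge0$. The parameters $p,q$ of Ref. [4] equal $gN,hN^2$. Potential (2) has two wells exactly when $c_2>c_1/(2\gamma)$. Theorems 1 and 2 hold for any smooth even $V\ge0$ that tends to infinity with $|z|$.

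Write $\mathbf x=(\mathbf r,z)$ with $\mathbf r\in\mathbb R^2$, and let $G(s)=-gs^2/2+hs^3/3$. Then $G(s)\ge-\omega_0s$ with $\omega_0=3g^2/(16h)$. The energy is $E=T+U$ and the norm is $M$, where

$$T=\tfrac12\int|\nabla_{\mathbf r}\psi|^2,\quad U=\int\Big[\tfrac12|\partial_z\psi|^2+V|\psi|^2+G(|\psi|^2)\Big],\quad M=\int|\psi|^2. \tag{3}$$

Let $E_0(N)$ be the infimum of $E$ at $M=N$. A ground state is a state that attains it. Let $E_s(N)$ be the same infimum over states even in $z$. The population imbalance is $S=N^{-1}\int\operatorname{sgn}(z)|\psi|^2$.

A dilation in $\mathbf r$ leaves $T$ unchanged and multiplies $U$ and $M$ by the same factor. This two-dimensional scaling, familiar from Ref. [12], gives

$$E_0(N)\le T[v]+N\,\frac{U[v]}{M[v]}\qquad\text{for all }v\ne0. \tag{4}$$

The same bound holds for $E_s$ when $v$ is even.

Let $\lambda_0<\lambda_1$ be the lowest eigenvalues of $-\frac12\partial_z^2+V$, and let $e_*=\inf U/M$. Wide flat-top trial states show that $e_*$ is also the corresponding infimum over functions of $z$ alone. It is the energy per atom of the optimal infinite slab, and $\lambda_0-\omega_0\le e_*<\lambda_0$. By Eq. (4), $E_0(N)/N$ is non-increasing and

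$$E_0(N)/N\to e_*\qquad(N\to\infty). \tag{5}$$

Hence there is a finite binding threshold $N_0=\inf\{N:E_0(N)<\lambda_0N\}$. We consider $N>N_0$ throughout.

### 2.2 Analytic Results

We first show that $S$ is an exact order parameter and that it controls the dynamics.

**Theorem 1 (self-trapping).**

(a) *Ground states exist and are positive up to a constant phase. Each is either even, or strictly larger on one side of $z=0$ than at the mirror points. Thus a ground state is even exactly when $S=0$.*

(b) *Let $\psi(t)$ be a solution of Eq. (1), continuous in $L^2$, with conserved norm $N$ and conserved energy $E<E_s(N)$. Then $S(t)$ never changes sign, and*

$$|S(t)|\ge\frac{E_s(N)-E}{E-e_*N}. \tag{6}$$

For potential (2), such conserving solutions exist for all time whenever $\psi$, $\nabla\psi$ and $|\mathbf x|\psi$ are initially square integrable [13, Proposition 1.3]. A Josephson oscillation in which $S$ changes sign therefore needs $E\ge E_s(N)$. No larger energy bound excludes $S=0$, because even states have $S=0$.

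**Theorem 2 (restoration).** *For every $V$, $g$ and $h$ there is a finite $N_*$ such that all ground states with $N>N_*$ are even in $z$.*

The barrier may be arbitrarily high. The convexity that gives symmetry in a repulsive gas is not available here, since the density stays bounded and $E_0(N)$ is concave.

Next we consider weak barriers. Let $Q$ be the positive radial ground state of the free ball ($V=0$). For $N$ above the free binding threshold it exists and has negative energy [14, Theorem 4.1]. It is unique except for at most finitely many $N$ [15]. Define

$$I(R)=\int e^{-\gamma|\mathbf x-R\hat{\mathbf z}|^2}Q(\mathbf x)^2\,d^3x,\qquad \beta_c=\frac{N}{2\gamma I(0)}>\frac1{2\gamma}. \tag{7}$$

**Theorem 3 (weak barrier).** *Let $V$ be given by Eq. (2).*

(a) *There is $\delta_0>0$, independent of $N$, such that all ground states are even when $c_2\le(1+\delta_0)c_1/(2\gamma)$.*

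(b) *Fix $N$ above the free binding threshold, with $Q$ unique. Put $c_1=\varepsilon$ and $c_2=\varepsilon\beta$, and let $\varepsilon\to0$. If $\beta<\beta_c$, all ground states are exactly even for small $\varepsilon$. If $\beta>\beta_c$, none is even for small $\varepsilon$. In that case they approach $Q(\mathbf x\mp\xi\hat{\mathbf z})$ in $H^1$, up to phase and translation in $\mathbf r$, where $\xi$ is the unique positive root of*

$$2\gamma\beta\,I(\xi)=N. \tag{8}$$

Part (a) includes true double wells, so the conclusion of Ref. [4] that the weakest double well breaks the symmetry is incorrect. In part (b), $\xi$ grows continuously from zero at $\beta_c$. If $Q^2$ is replaced by a Gaussian proportional to $e^{-|\mathbf x|^2/\sigma^2}$, the threshold becomes $2\gamma\beta_c=(1+\gamma\sigma^2)^{3/2}$. A condition of this form also follows from the Lagrangian of Ref. [4].

Finally, let $c_2\to\infty$ with $c_1,\gamma,g,h$ fixed. Let $\varphi>0$ be the linear ground state, normalized by $\int_0^\infty\varphi^2=1$. Put

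$$J=\tfrac12(\lambda_1-\lambda_0),\qquad g_2=g\int_0^\infty\varphi^4,\qquad h_2=h\int_0^\infty\varphi^6,$$

$$n=\frac{3g_2}{4h_2},\qquad \omega=\frac{3g_2^2}{16h_2},\qquad \tau=n\sqrt{\frac\omega8},\qquad X_1=2\tau\sqrt{\frac{\pi N}{n}}. \tag{9}$$

To leading order, $n$, $\omega$ and $\tau$ are the areal density, binding energy per atom and line tension of a flat drop in one well. The energy of its rim is $X_1$. Define

$$N_c=\frac{9\pi(3-2\sqrt2)}{128}\,\frac{g_2^3}{h_2^2J^2},\qquad \kappa=\frac{JN}{X_1}=(\sqrt2-1)\sqrt{\frac N{N_c}}. \tag{10}$$

**Theorem 4 (high barrier).** *As $c_2\to\infty$, one has $N_c\to\infty$ and, uniformly in $N\ge1$,*

$$E_s-e_*N=(\sqrt2+o(1))X_1,\qquad E_0-e_*N=(1+o(1))X_1\min\{\sqrt2,1+\kappa\}. \tag{11}$$

*Fix $\delta>0$. For large $c_2$, every ground state with $N\ge1$ has $|S|>1-\delta$ or $|S|<\delta$. The first holds if $N\le(1-\delta)N_c$, and the second if $N\ge(1+\delta)N_c$.*

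Dividing the drop between the wells lengthens the rim by a factor $\sqrt2$ and gains the tunneling energy $JN$. The two effects balance at $N_c$, where the imbalance jumps. For $1\le N\le(1-\delta)N_c$, the energy window for permanent self-trapping in Theorem 1 has width

$$E_s-E_0=(1+o(1))\,J\big(\sqrt{NN_c}-N\big). \tag{12}$$

## 3 Methods

Constants $C$ are independent of $N$ and may change from line to line. For a state $u$, let $u_\pm(\mathbf r,z)=u(\mathbf r,\pm|z|)$. Each of $T,U,M$ evaluated at $u$ is the mean of its values at $u_+$ and $u_-$. Such reflections are a standard tool for proving symmetry [16].

### 3.1 Proof of Theorem 1

*Existence.* Since $G(s)\ge-\omega_0s$, a minimizing sequence has bounded $\int(|\nabla u|^2+Vu^2)$. By symmetrization we may take it non-negative and radially decreasing in $\mathbf r$. Then

$$\pi|\mathbf r|^2u^2\le\int u(\mathbf r',z)^2d^2r'\le2\|u\|_2\|\partial_zu\|_2 .$$

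Together with the growth of $V$, this makes the sequence precompact in $L^4$. The quadratic part of $E-\lambda_0M$ is non-negative, so a weak limit $u$ satisfies

$$E[u]-\lambda_0M[u]\le E_0(N)-\lambda_0N<0.$$

Thus $u\neq0$ and $U[u]<\lambda_0M[u]$. If $M[u]<N$, Eq. (4) gives the opposite strict inequality between the first two members. Hence $u$ is a ground state.

*Uniform bounds.* The modulus $u$ of any ground state is a ground state and solves

$$-\tfrac12\nabla^2u+\big[V+G'(u^2)\big]u=\mu u. \tag{13}$$

Stationarity under $u\mapsto t^{-1}u(\mathbf r/t,z)$ gives $T=\int[G(u^2)-u^2G'(u^2)]$. Multiplying Eq. (13) by $u$ and integrating then yields

$$\mu=U/N,\qquad e_*\le\mu<\lambda_0. \tag{14}$$

Choose $u_{\max}$ so that $G'(s)>\lambda_0$ for $s>u_{\max}^2$. Testing Eq. (13) with $\max\{u-u_{\max},0\}$ gives $u\le u_{\max}$. So $u$ is smooth and strictly positive, and the phase of the ground state is constant.

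*The odd part.* The function $w=\frac12[u(\mathbf r,z)-u(\mathbf r,-z)]$ solves

$$-\tfrac12\nabla^2w+(V-\mu+\nu)w=0,\qquad w(\mathbf r,0)=0. \tag{15}$$

Here $\nu$ is the difference quotient of $u\mapsto G'(u^2)u$ between the two mirror values, so $|\nu|\le C$.

Rearrange $u$ by placing the larger of each pair of mirror values in $z>0$. This polarization [17] preserves $E$ and $M$, so it produces another ground state. Its odd part in $z>0$ is $|w|$, which therefore solves an equation of the form (15). By the strong maximum principle, $|w|$ is identically zero or strictly positive there. This proves (a).

*Self-trapping.* We have $M[\psi_\pm]=(1\pm S)N$. Equation (4) for even states gives

$$(1\pm S)E_s(N)\le(1\pm S)T[\psi_\pm]+U[\psi_\pm].$$

Adding the two inequalities yields $E_s(N)\le E+|S|\,T[\psi]$. Since $T[\psi]\le E-e_*N$, Eq. (6) follows. The continuous function $S(t)$ never vanishes, so it keeps its sign. ∎

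### 3.2 Proof of Theorem 2

We use a standard estimate. Suppose $w>0$ solves $\nabla^2w=kw$ in $0<z<L+1$, with $L\ge2$, $k(\mathbf x)$ bounded and $w(\mathbf r,0)=0$. Then

$$C^{-1}z\,w(\mathbf r,1)\le w(\mathbf r,z)\le C\,z\,w(\mathbf r,1)\qquad(0<z\le L), \tag{16}$$

where $C$ depends only on $L$ and $\sup|k|$. This is the Harnack inequality up to the boundary [18], combined with the Hopf lemma and the boundary gradient estimate [19].

Let $u$ be a ground state that is not even, with $w>0$ in $z>0$. Write $T=T[u]$ and $\mathcal A=E-\mu M$. By Eq. (14), $E_0(N)=T+\mu N$ and $\mathcal A[u]=T$. Multiplying Eq. (4) by $M[v]/N$ and rearranging gives

$$\mathcal A[v]-\mathcal A[u]\ge-\frac{(T[v]-T)(M[v]-N)}{N}\qquad\text{for all }v. \tag{17}$$

We show that the kink of $u_+$ at $z=0$ violates this inequality unless $T/N$ is bounded below.

Multiplying Eq. (15) by $w$ and integrating over $z>0$ gives

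$$\tfrac12\|\nabla w\|_2^2+\int Vw^2\le\Gamma\|w\|_2^2,$$

with $\Gamma$ independent of $N$. Choose $L\ge2$ so that $V\ge2\Gamma$ for $z\ge L$. At least half of $\|w\|_2^2$ then lies in $z<L$. Put $W(\mathbf r)=\int_1^2w\,dz$. Equation (16) gives

$$\partial_zu(\mathbf r,0)=\partial_zw(\mathbf r,0)\ge C^{-1}W(\mathbf r),\qquad \|w\|_{H^1}\le C\|W\|_2. \tag{18}$$

Also $W\le u_{\max}$, $\|W\|_2\le\|w\|_2$ and $\|\nabla W\|_2\le\|\nabla_{\mathbf r}w\|_2$.

Let $\eta=\epsilon\,W(\mathbf r)\max\{1-|z|,0\}$ with $0<\epsilon\le1$. By Eq. (13), the first variation of $\mathcal A$ at $u_+$ comes only from the kink. Taylor's formula gives

$$\mathcal A[u_++\eta]\le\mathcal A[u_+]-2\epsilon\int W\,\partial_zu(\mathbf r,0)\,d^2r+C\epsilon^2\|W\|_2^2.$$

Fix $\epsilon$ small and independent of $N$. Equation (18) and $\mathcal A[u_+]+\mathcal A[u_-]=2\mathcal A[u]$ give

$$\mathcal A[u_++\eta]+\mathcal A[u_-]-2\mathcal A[u]\le-C^{-1}\|W\|_2^2. \tag{19}$$

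Both $v=u_++\eta$ and $v=u_-$ satisfy $\|v-u\|_{H^1}\le C\|W\|_2$, $T[v]\le CT$ and $M[v]\le CN$. By the Cauchy-Schwarz inequality,

$$|T[v]-T|\le C\sqrt T\,\|W\|_2,\qquad |M[v]-N|\le C\sqrt N\,\|W\|_2.$$

By Eq. (17), the left side of Eq. (19) is therefore at least $-C\sqrt{T/N}\,\|W\|_2^2$. Since $W\ne0$, we obtain $T/N\ge C^{-1}$. But $T/N\le E_0(N)/N-e_*$, which tends to zero by Eq. (5). So $N$ is bounded. ∎

### 3.3 Proof of Theorem 3

Let $\bar u$ be the even part of a ground state $u$. Stationarity under translation in $z$ gives $\int V'u^2=0$, that is,

$$\int_0^\infty V'(z)\,y(z)\,dz=0,\qquad y(z)=\int\bar u\,w\,d^2r. \tag{20}$$

(a) For $c_2\le c_1/\gamma$, the bounds of Sec. 3.1 are uniform in $c_2$ and $N$. Suppose $w>0$ in $z>0$. The interior Harnack inequality for $u$ and Eq. (16) give

$$C^{-1}z\,y(1)\le y(z)\le Cz\,y(1)\qquad(0<z\le2).$$

For small $\delta_0$ we have $V'\ge0$ on $z\ge2$, and $V'\ge c_1z(1-e^{-\gamma z^2}-\delta_0)$ on $z>0$. The integral in Eq. (20) is then at least

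$$c_1y(1)\int_0^2z^2\big[C^{-1}(1-e^{-\gamma z^2})-C\delta_0\big]dz.$$

This is positive for small $\delta_0$, a contradiction.

(b) Write $V=\varepsilon V_1$ and $\Phi(\xi)=\int V_1(z)Q(\mathbf x-\xi\hat{\mathbf z})^2$. Integrating the radial function $I$ over a plane at distance $|\xi|$ from the origin gives

$$\int e^{-\gamma(z-\xi)^2}Q^2\,d^3x=2\gamma\int_{|\xi|}^\infty I(R)R\,dR.$$

Therefore

$$\Phi'(\xi)=\xi\,\big[N-2\gamma\beta I(|\xi|)\big]. \tag{21}$$

The function $I$ decreases strictly to zero, being a convolution of radially decreasing functions. So $\Phi$ is minimal only at $0$ if $\beta<\beta_c$, and only at the two points $\pm\xi$ of Eq. (8) if $\beta>\beta_c$.

Translates of $Q$ serve as trial states. They show that $N>N_0$ for small $\varepsilon$, and that the ground states $u_\varepsilon$ form a minimizing sequence for the free problem with $\int V_1u_\varepsilon^2\le\min\Phi$. Such sequences converge in $H^1$ to $Q$, up to translations and subsequences [13, Lemma 2.1]. The bound on $\int V_1u_\varepsilon^2$ keeps the translations in $z$ bounded. By Fatou's lemma, the limit is centered at a minimum of $\Phi$, and $\int V_1u_\varepsilon^2\to\min\Phi$. This settles the case $\beta>\beta_c$.

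If $\beta<\beta_c$, it follows also that $zu_\varepsilon\to zQ$ in $L^2$. Suppose $w_\varepsilon>0$ in $z>0$ along a sequence, and put $\hat w=w_\varepsilon/\|w_\varepsilon\|_2$. By Eq. (14), $\mu_\varepsilon$ tends to a negative limit. By Eq. (15), $\hat w$ is bounded in $H^1$ and $\int\nu\hat w^2\le\mu_\varepsilon$. Since $\nu\to-3gQ^2+5hQ^4$ in $L^2$, a weak limit $w_0\ge0$ of $\hat w$ is non-zero.

This limit solves the equation linearized at $Q$ in $z>0$, and it vanishes on $z=0$. The positive function $-\partial_zQ$ does the same. A Dirichlet ground state is simple, so $w_0$ is proportional to $\partial_zQ$. Passing to the limit in Eq. (20) gives

$$0=-2\int V_1'\,Q\,\partial_zQ=\Phi''(0).$$

This contradicts Eq. (21). ∎

### 3.4 Proof of Theorem 4

Constants are now also independent of $c_2$. We write $A\asymp B$ when $A/B$ lies between two positive constants.

**Step 1: linear states.** Let $z_0$ be the positive minimum point of $V$, and let $\ell=(c_1z_0)^{-1/3}$. Then $z_0\to\infty$ and $\ell\to0$. With $z=z_0+\ell\zeta$,

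$$\ell^2[V(z)-V(z_0)]=\zeta+\tfrac12c_1\ell^4\zeta^2+\frac{c_1\ell^2}{2\gamma}\Big[e^{-\gamma\ell\zeta(2z_0+\ell\zeta)}-1\Big].$$

For $\zeta\ge0$ this is at least $\zeta-o(1)$, and it tends to $\zeta$ locally uniformly. For $-z_0/\ell<\zeta<0$ it is monotone and tends to $+\infty$. Rescaled half-line functions of bounded norm and energy are therefore precompact in $L^2$ and $L^\infty$, and their limits vanish for $\zeta\le0$.

By the min-max principle, the rescaled even and odd eigenvalues and eigenfunctions both converge to those of $-\frac12\partial_\zeta^2+\zeta$ on $\zeta>0$, with a Dirichlet condition. The sign of $\varphi''=2(V-\lambda_0)\varphi$ shows that $\varphi$ increases on an interval $[0,b]$ and decreases afterwards. The convergence gives

$$b-z_0\asymp\ell,\quad \lambda_0-\min V\asymp\ell^{-2},\quad \varphi(b)^2\asymp\int_0^\infty\varphi^4\asymp\ell^{-1},\quad \int_0^\infty\varphi^6\asymp\ell^{-2}. \tag{22}$$

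The gap above $\lambda_0$ among even states is also of order $\ell^{-2}$. In particular $n\asymp\ell$ and $\omega\asymp1$. The Cauchy-Schwarz inequality gives $\omega\le\omega_0$.

Define

$$\mathcal R=\int_0^b\frac{dz}{\varphi^2},\qquad \vartheta=\int_0^b\frac{dz}{\varphi(z)^2}\int_0^z\varphi^2,\qquad \chi_+(z)=\frac1{\mathcal R}\int_z^b\frac{dz'}{\varphi^2}, \tag{23}$$

with $\chi_+=0$ for $z>b$. Note that $\int_0^b\varphi^2\chi_+=\vartheta/\mathcal R$. Monotonicity gives $\varphi(z)^2\le1/(b-z)$, so $\mathcal R\ge b^2/2\to\infty$.

Put $k^2=2[V(z_0-\ell)-\lambda_0]$, which grows faster than any power of $z_0$. On $[0,z_0-\ell]$ we have $\varphi''\ge k^2\varphi$ and $\varphi'(0)=0$, so $\varphi/\cosh kz$ is non-decreasing. Hence $\varphi(z)^{-2}\int_0^z\varphi^2\le1/k$ there. On $[z_0-\ell,b]$ the same ratio is at most $1/k+C\ell$. Thus $\vartheta\to0$.

Let $\varphi_1$ be the lowest odd state, normalized like $\varphi$, and let $\theta=\varphi_1/\varphi$. Then $\varphi^2\theta'=4J\int_z^\infty\varphi\varphi_1$, so $\theta$ increases from $\theta(0)=0$. Both $\theta(b)$ and $\int_0^\infty\varphi\varphi_1$ tend to one. Integrating $\theta'$ over $[0,b]$ gives $\theta(b)=4J[(1+o(1))\mathcal R-O(\vartheta)]$. Hence

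$$J=\frac{1+o(1)}{4\mathcal R}. \tag{24}$$

It follows that $J\to0$ and $N_c\asymp\ell\mathcal R^2\to\infty$.

**Step 2: one well.** For real $f(z)$ put

$$\Omega[f]=\int\big[\tfrac12f'^2+(V-e_*)f^2+G(f^2)\big]dz=\Omega_+[f]+\Omega_-[f],$$

where $\Omega_\pm$ are the contributions from $\pm z>0$. Applying the definition of $e_*$ to the even extension of each half shows that $\Omega_\pm\ge0$. With $f=\varphi v$,

$$\Omega_+[f]=D+\int_0^\infty P(f),\qquad D=\tfrac12\int_0^\infty\varphi^2v'^2,\qquad P(f)=(\lambda_0-e_*)f^2+G(f^2).$$

Let $f\ge0$ and $m=\int_0^\infty f^2=n\alpha^2$. By Step 1, the part $f_\perp$ of $f$ orthogonal to $\varphi$ obeys $\|f_\perp\|_2^2\le C\ell^2D$ and $\|f_\perp'\|_2^2\le CD$. Therefore, on the half-line,

$$\|f-\sqrt m\,\varphi\|_2\le C\ell\sqrt D,\qquad \|f-\sqrt m\,\varphi\|_\infty\le C\sqrt{\ell D}. \tag{25}$$

If $D>2\omega_0m$, then $\Omega_+\ge\omega_0m$. Otherwise Eq. (25) gives $\int f^j=(1+O(\ell))m^{j/2}\int\varphi^j$ for $j=4,6$, and so

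$$\Omega_+[f]=D+m\big[\lambda_0-e_*-\omega+\omega(1-\alpha^2)^2+O(\ell)(\alpha^2+\alpha^4)\big].$$

The choice $f=\sqrt n\,\varphi$, for which there is no error term, shows that $\lambda_0-e_*\ge\omega$. In both cases we obtain

$$\Omega_+[f]\ge m\big[\omega\min\{1,(1-\alpha^2)^2\}-C\ell\big]. \tag{26}$$

The same holds for $\Omega_-$.

A minimizing sequence for $e_*$ may be taken even and non-negative. By the above, it eventually has $D\le2\omega_0m$ and $\alpha^2=1+O(\sqrt\ell)$, so it is precompact. Its limit $f_*=\varphi v_*$ satisfies $\Omega[f_*]=0$ and

$$-\tfrac12f_*''+[V-e_*+G'(f_*^2)]f_*=0.$$

By Eq. (25), $f_*\le C$ and $v_*(b)=(1+o(1))\sqrt n$. The equation gives $|(\varphi^2v_*')'|\le C\varphi^2v_*$, and $v_*'(0)=0$. Since $\vartheta\to0$, it follows that $v_*=(1+o(1))\sqrt n$ uniformly on $[-b,b]$.

For constant $y$, $\Omega_+[yf_*]$ is a cubic polynomial in $y^2$. It is non-negative for $y^2\ge0$ and vanishes at $0$ and $1$. Hence

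$$\Omega_+[yf_*]=c_*y^2(1-y^2)^2,\qquad c_*=\frac h3\int_0^\infty f_*^6=(1+o(1))\,n\omega. \tag{27}$$

**Step 3: the cost of leaving one well empty.** Fix a small $\delta>0$. Let $f\ge0$ have half-line norms $n\alpha_\pm^2$ with $\alpha_+>1-\delta$ and $\alpha_-<\delta$. We claim that for large $c_2$,

$$\Omega[f]\ge(1-5\delta)Jn. \tag{28}$$

We may assume $\Omega[f]\le Jn$. Then Eq. (26) gives $\alpha_+\le2$, and $D\le Cn$ on both sides. By Eq. (25), $v(\pm b)=\sqrt n\,(\alpha_\pm+O(\ell))$.

Replace $f$ on $[-b,b]$ by a non-negative minimizer of $\Omega$ with the same end values. This does not increase $\Omega$, and now

$$(\varphi^2v')'=2[\lambda_0-e_*+G'(f^2)]\varphi^2v\ge-K\varphi^2v,\qquad K=g^2/(2h).$$

The function $Y(z)=\int_{|z|}^b\varphi(z')^{-2}\big(\int_0^{z'}\varphi^2\big)dz'$ satisfies $(\varphi^2Y')'=-\varphi^2$ and $0\le Y\le\vartheta$. The maximum principle applied to $v-K(\max v)Y$ gives $\max v\le\max\{v(b),v(-b)\}+K\vartheta\max v$. Thus $v\le C\sqrt n$ and $f\le C$ on $[-b,b]$.

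On $z>0$ put $\tilde v=v+d_+\chi_+$, where $d_\pm=v(\pm b)-v(0)$. Since $\tilde v(0)=\tilde v(b)$,

$$\int_0^\infty\varphi^2v'^2=\int_0^\infty\varphi^2\tilde v'^2+\frac{d_+^2}{\mathcal R}.$$

For bounded $f$ we have $|P'(f)|\le C|f|$. So the integrals of $P(\varphi v)$ and $P(\varphi\tilde v)$ differ by at most $Cn\int\varphi^2\chi_+=Cn\vartheta/\mathcal R$. Using $\Omega_+[\varphi\tilde v]\ge0$ and treating $z<0$ in the same way, we find

$$\Omega[f]\ge\frac{d_+^2+d_-^2}{2\mathcal R}-\frac{Cn\vartheta}{\mathcal R}\ge\frac{[v(b)-v(-b)]^2}{4\mathcal R}-o(Jn).$$

With Eq. (24), this proves Eq. (28).

**Step 4: trial states.** For real $u$ of norm $N$, define the excess energy

$$X=E[u]-e_*N=T[u]+\int\Omega[u(\mathbf r,\cdot)]\,d^2r.$$

Let $\Psi(\mathbf r)=[1+e^{2\sqrt{2\omega}(|\mathbf r|-R)}]^{-1/2}$. It satisfies $\frac12|\nabla\Psi|^2=\omega\Psi^2(1-\Psi^2)^2$. As $R\to\infty$,

$$\int\Psi^2=(1+o(1))\pi R^2,\qquad n\int\big[\tfrac12|\nabla\Psi|^2+\omega\Psi^2(1-\Psi^2)^2\big]=(1+o(1))\,2\pi R\tau.$$

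In each trial state we choose $R$ to give norm $N$. Since $N/n\ge1/n\to\infty$, $R$ tends to infinity uniformly. By Eq. (27), the even state $\Psi f_*$ has $X=(\sqrt2+o(1))X_1$.

For a state in one well take $\Psi\chi f_*$, where $\chi=1-\frac12\chi_+(z)$ for $z>0$ and $\chi=\frac12\chi_+(-z)$ for $z<0$. Then $\int\chi^2f_*^2=(1+o(1))n$. For $0\le y\le1$, the equation for $f_*$ gives

$$\Omega[y\chi f_*]=\frac{y^2}2\int\chi'^2f_*^2+\int\big[G(y^2\chi^2f_*^2)-y^2\chi^2f_*^2G'(f_*^2)\big].$$

The first term equals $(1+o(1))Jny^2$. Replacing $\chi$ by the unit step turns the second term into $\Omega_+[yf_*]$, with an error at most $Cy^2n\vartheta/\mathcal R=o(Jn)y^2$. Hence this state has $X=(1+o(1))(X_1+JN)$.

These are the upper bounds in Eq. (11). Since $X_1=o(N)$ and $\lambda_0-e_*\ge\omega$, they also show that $N_0<1$ for large $c_2$.

**Step 5: lower bound.** Consider any state with $X\le2X_1$. Passing to its modulus $u$ preserves $S$ and does not increase $X$. Define $n\alpha_\pm(\mathbf r)^2=\int_{\pm z>0}u^2dz$. Then

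$$T\ge\frac n2\int\big(|\nabla\alpha_+|^2+|\nabla\alpha_-|^2\big).$$

Fix a small $\delta$. Let $A_\pm$ be the area of $\{\alpha_\pm>1-\delta\}$. Let $B$ be the set where at least one of $\alpha_\pm$ lies in $[\delta,1-\delta]$. By Eq. (26), the norm of either half carried by the set $|\alpha_\pm-1|\ge\delta$ is at most $C_\delta X=o(N)$. Therefore

$$\frac{nA_\pm}N=\frac{1\pm S}2+O(\delta)+o(1),\qquad n|B|\le C_\delta X. \tag{29}$$

Where $\delta\le\alpha_\pm\le1-\delta$, Eq. (26) gives, for large $c_2$,

$$\frac n2|\nabla\alpha_\pm|^2+\Omega_\pm\ge(1-\delta)\,n\sqrt{2\omega}\;\alpha_\pm(1-\alpha_\pm^2)|\nabla\alpha_\pm|.$$

As in Modica's argument [20], the coarea formula and the planar isoperimetric inequality bound the integral over this set from below by $(1-C\delta)\,2\tau\sqrt{\pi A_\pm}$.

The set where one of $\alpha_\pm$ exceeds $1-\delta$ and the other is below $\delta$ is disjoint from $B$. Its area is at least $|A_+-A_-|-|B|$, and Eq. (28) applies on it. Moreover $Jn|B|=o(X_1)$ by Eq. (29). Adding these contributions,

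$$\frac X{X_1}\ge(1-C\delta)\left[\sqrt{\frac{nA_+}N}+\sqrt{\frac{nA_-}N}+\kappa\,\frac{n|A_+-A_-|}N\right]-o(1). \tag{30}$$

Take any sequence with $c_2\to\infty$ and $N\ge1$, along which $|S|\to s$ and $\kappa\to\kappa_\infty\in[0,\infty]$. Pass to the limit in Eqs. (29) and (30), and then let $\delta\to0$. With the convention $\infty\cdot0=0$,

$$\liminf\frac X{X_1}\ge F(s)=\sqrt{\frac{1+s}2}+\sqrt{\frac{1-s}2}+\kappa_\infty s.$$

For even states $s=0$, which gives the first part of Eq. (11).

For ground states, Step 4 gives $\limsup X/X_1\le\min\{F(0),F(1)\}=\min\{\sqrt2,1+\kappa_\infty\}$. If $\kappa_\infty=\infty$, this forces $s=0$. Otherwise $F$ is strictly concave, so $s$ is an endpoint at which $F$ is smallest. That endpoint is $s=1$ for $\kappa_\infty<\sqrt2-1$ and $s=0$ for $\kappa_\infty>\sqrt2-1$. The sequence was arbitrary, so the uniform statements follow. ∎

## 4 Discussion

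We have shown that SSB of a self-bound 3D quantum ball needs a finite barrier and always ends at large atom number. In a weak potential the ball moves off center continuously at the threshold (7). For a high barrier it occupies one well up to $N_c\simeq0.038\,g_2^3/(h_2^2J^2)$ and then divides abruptly between the wells. The law $N_c\propto J^{-2}$ reflects the rim of a two-dimensional drop. It differs from the $J^{-1}$ estimate for a 1D drop [6]. Below $N_c$, Eqs. (6) and (12) give a window of energies in which self-trapping is permanent.

The proofs of Theorems 1 and 2 use little about the non-linearity. They hold unchanged for $G(s)=-gs^2/2+hs^{5/2}$, with the appropriate $\omega_0$. This is the single-component model of a Lee-Huang-Yang droplet [21].

Some questions remain open. Just above $N_c$ we prove that $S$ tends to zero, but we prove exact evenness only beyond $N_*$, and we do not show that $N_*/N_c\to1$. The small parameter $\ell$ decreases only as $(\ln c_2)^{-1/6}$, so Eq. (10) is not a quantitative prediction for the value $c_2=1$ simulated in Ref. [4]. We have not treated the form of the Josephson oscillation above $E_s$, the non-confining case $c_1=0$, or atom loss.
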